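\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb K}
\newcommand{\OO}{\mathbb O}
\newcommand{\LL}{\mathbb L}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
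\newcommand{\cS}{\mathcal S}
\newcommand{\fX}{\mathfrak X}
\newcommand{\bh}{\mathbf h}
\newcommand{\pH}{{}^p\!H}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\pr}{pr}

\title[A decomposition theorem behind Casselman--Shalika]{A decomposition theorem behind the geometric Casselman--Shalika formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a split reductive group over a nonarchimedean local field of either characteristic. We determine the direct image of a spherical intersection complex along the map from a semi-infinite orbit to its abelianization. It is a direct sum of shifted constant sheaves on subgroups, one for each Mirkovi\'c--Vilonen cycle. This extends the geometric Casselman--Shalika formula from one character sheaf to an arbitrary complex, and it contains the conjecture of Iyengar--Lin--Zou. With integral or modular coefficients we compute the direct image of every spherical perverse sheaf, and show that it decomposes exactly when the corresponding representation has a Weyl filtration. We also obtain a decomposition for all Schubert varieties in all partial affine flag varieties of $G$.
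\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to replace the character sheaf in the geometric Casselman--Shalika formula by an arbitrary complex of sheaves. We treat split groups over local fields of mixed and of equal characteristic together, with rational, integral and modular coefficients.

The formula of Casselman and Shalika \cite{CS80}, in the form given to it in \cite{FGKV98}, evaluates the integral of a spherical Hecke operator against a generic character of a maximal unipotent subgroup. Its geometric version computes the cohomology groups of which these integrals are Frobenius traces. That version is due to Ng\^o--Polo \cite{NP01} and Frenkel--Gaitsgory--Vilonen \cite{FGV01} in equal characteristic, and to Iyengar--Lin--Zou \cite{ILZ24} in mixed characteristic.

Every character factors through the abelianization of the unipotent group. We show that the direct image on the abelianization obeys a decomposition theorem with explicit summands, although the map in question is not proper. The Casselman--Shalika formula is one stalk of the Fourier transform of this decomposition.

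\subsection{Main results}

Let $F_0$ be a nonarchimedean local field with uniformizer $\varpi$ and residue field $\FF_q$ of characteristic $p$. Let $F$ be the completion of its maximal unramified extension, with integers $\cO$, residue field $k$ and valuation $v$. Let $G$ be a pinned split reductive group with Borel subgroup $B=TN$ and simple roots $\Delta$. In mixed characteristic, $\Gr_G$ is the Witt vector affine Grassmannian. We write $S_\nu=\varpi^\nu\Gr_N$ for a semi-infinite orbit and $\MV_{\lambda,\nu}=\Gr_{\le\lambda}\cap S_\nu$. The irreducible components of $\MV_{\lambda,\nu}$ are the \emph{MV cycles}.

Fix a prime $\ell\ne p$. The coefficient ring $\Lambda$ is any one of
\[
\KK=\overline{\mathbb Q}_\ell,\qquad \OO=\ZZ_\ell^{\rm ur},\qquad \LL=\overline\FF_\ell .
\]
Let $\cS(V)$ be the perverse sheaf attached to $V\in\Rep_\Lambda(\hat G)$ by the geometric Satake equivalence. Let $V^\lambda$ be the Weyl module and $\nabla^\lambda$ the dual Weyl module of highest weight $\lambda$, and put $\cA_\lambda=\cS(V^\lambda)$. For $\Lambda=\KK$ this is the intersection complex of $\Gr_{\le\lambda}$.

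For $u\in LN$ let $u_\alpha\in L\Ga$ be its coordinate along the simple root $\alpha$. We study the map
\[
\bh_\nu\colon S_\nu\longrightarrow A:=(\Gr_{\Ga})^\Delta,\qquad \varpi^\nu u\longmapsto (u_\alpha)_{\alpha\in\Delta}.
\]
Here $A(k)=(F/\cO)^\Delta$. Each $\xi\in\cO^\Delta$ defines a homomorphism $A\to\Gr_{\Ga}$, $a\mapsto\xi\cdot a=\sum\xi_\alpha a_\alpha$. Let $\cL_\xi$ be the pullback along it of the character sheaf $\cL_\psi$ of an additive character $\psi$ of conductor zero. For dominant $\eta$ put $\xi(\eta)=(\varpi^{\br{\alpha,\eta}})_\alpha$. Then $\bh_\nu^*\cL_{\xi(\mu+\nu)}$ is the sheaf $(h^\nu_\mu)^*\cL_\psi$ of \cite{ILZ24}.

The main theorem of \cite{ILZ24} concerns $\Lambda=\KK$, dominant $\nu$, and the single sheaf $\cL_{\xi(\nu)}$. It says that $H^*_c(\MV_{\lambda,\nu},\cA_\lambda\otimes\bh_\nu^*\cL_{\xi(\nu)})$ is a line in degree $\br{2\rho,\nu}$ if $\nu=\lambda$, and is zero otherwise.

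For $n\in\NN^\Delta$ let $A_n\subset A$ be the \emph{box} $\prod_\alpha\varpi^{-n_\alpha}\cO/\cO$. It is a subgroup, and a perfect affine space of dimension $|n|=\sum n_\alpha$. Let $\omega_n=\Lambda_{A_n}[2|n|](|n|)$ be its dualizing complex. For an MV cycle $Z$, the closure of $\bh_\nu(Z)$ is a box, which we call $A_{n(Z)}$.

\begin{theorem}[Propositions \ref{p:char0} and \ref{p:integral}]\label{t:main}
For every dominant $\lambda$ and every $\nu\in X_*(T)$ there is a Frobenius-equivariant isomorphism
\[
(\bh_\nu)_!(\cA_\lambda|_{S_\nu})\ \xrightarrow{\ \sim\ }\ \bigoplus_Z\omega_{n(Z)}[-\br{2\rho,\nu}](-\br{\rho,\nu}),
\]
where $Z$ runs over the MV cycles in $\MV_{\lambda,\nu}$. Hence, for every constructible complex $\cG$ on $A$,
\[
R\Gamma_c(\MV_{\lambda,\nu},\cA_\lambda\otimes\bh_\nu^*\cG)\cong\bigoplus_Z R\Gamma_c(A_{n(Z)},\cG)\,[2|n(Z)|-\br{2\rho,\nu}]\,(|n(Z)|-\br{\rho,\nu}).
\]
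\end{theorem}

The isomorphism is assembled from the trace maps of the cycles $Z$. Taking $\cG$ to be a skyscraper sheaf computes the cohomology of $\cA_\lambda$ on every orbit of $L[N,N]$. The direct image is essential: $\cA_\lambda|_{S_\nu}$ itself is usually not semisimple, and for simply laced $G$ no larger $T$-equivariant quotient of $N$ can replace the abelianization (Remark \ref{r:sharp}).

The boxes that occur can be read off from the dual group. Let $e_\alpha^{(r)}$ be the divided powers of the raising operator of $\hat G$ of weight $\alpha^\vee$. For $V\in\Rep_\Lambda(\hat G)$ and $m\in(\NN\cup\{\infty\})^\Delta$ put
\[
\Fil^j_\alpha V_\nu=\sum_{r\ge j}e_\alpha^{(r)}V_{\nu-r\alpha^\vee},\qquad
C_{\nu,m}(V)=V_\nu\Big/\sum_{\alpha\in\Delta}\Fil_\alpha^{m_\alpha+1}V_\nu ,
\]
with $\Fil^\infty_\alpha=0$. We order tuples coordinatewise and write $v(\xi)=(v(\xi_\alpha))_\alpha$.

\begin{corollary}\label{c:characters}
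For every $\xi\in\cO^\Delta$, degenerate or not,
\[
H^i_c(\MV_{\lambda,\nu},\cA_\lambda\otimes\bh_\nu^*\cL_\xi)\cong
\begin{cases}
C_{\nu,v(\xi)}(V^\lambda)(-\br{\rho,\nu})& i=\br{2\rho,\nu},\\
0&\text{otherwise.}
\end{cases}
\]
The module $C_{\nu,v(\xi)}(V^\lambda)$ is free, with a basis indexed by the MV cycles $Z$ such that $n(Z)\le v(\xi)$. For $\xi=\xi(\mu+\nu)$ it is dual to $\Hom_{\hat G}(V^\lambda\otimes V^\mu,\nabla^{\mu+\nu})$ if $\mu$ is dominant, and it is zero if not. In particular \cite[Conjecture 1.3]{ILZ24} holds.
\end{corollary}

Thus the tuples $n(Z)$, counted with multiplicity, are the tuples $(\varphi_\alpha(b))_\alpha$ of string lengths of the elements $b$ of weight $\nu$ in the crystal of $V^\lambda$.

Next we replace $V^\lambda$ by an arbitrary representation and let the character vary. The characters are the points of $\fX=(L^+\Ga)^\Delta$. The Fourier transform of $(\bh_\nu)_!(\cS(V)|_{S_\nu})[\br{2\rho,\nu}]$ is a complex $\Wh_\nu(V)$ on $\fX$. It determines the direct image, and its stalk at $\xi$ is
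\[
\Wh_{\nu,\xi}(V)=R\Gamma_c(S_\nu,\cS(V)\otimes\bh_\nu^*\cL_\xi)[\br{2\rho,\nu}].
\]
Let $\cC_\nu(V)$ be the quotient of the constant sheaf $V_\nu$ on $\fX$ whose stalk at $\xi$ is $C_{\nu,v(\xi)}(V)$. From now on we omit Tate twists.

\begin{theorem}[Section \ref{s:allV}]\label{t:allV}
Let $V\in\Rep_\Lambda(\hat G)$.
\begin{enumerate}
\item There is an isomorphism $\cH^0\Wh_\nu(V)\cong\cC_\nu(V)$, natural in $V$. If $P^\bullet\to V$ is a finite resolution by modules with Weyl filtrations, then $\Wh_\nu(V)$ is isomorphic to the complex of sheaves $\cC_\nu(P^\bullet)$.
\item If $\mu+\nu$ is dominant, then $\Wh_{\nu,\xi(\mu+\nu)}(V)$ is dual to $R\Hom_{\hat G}(V\otimes V^\mu,\nabla^{\mu+\nu})$ when $\mu$ is dominant, and it is zero otherwise.
\item The complexes $(\bh_\nu)_!(\cS(V)|_{S_\nu})$, for $\nu\in X_*(T)$, are all direct sums of shifts of the sheaves $\Lambda_{A_n}$ if and only if $V$ has a Weyl filtration.
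\end{enumerate}
\end{theorem}

Finally, the decomposition is not special to spherical sheaves. Each semi-infinite orbit $S_x$ in a partial affine flag variety $\Fl_\cP$ has an analogous map $\bh_x\colon S_x\to A$.

\begin{theorem}[Section \ref{s:BS}]\label{t:flags}
Let $\cF$ be a direct summand of a Bott--Samelson complex on $\Fl_\cP$. For instance, if $\Lambda=\KK$, one may take $\cF=\IC_X[-\dim X]$ for any Iwahori Schubert variety $X$. Then $(\bh_x)_!(\cF|_{S_x})$ is a direct sum of even shifts of the sheaves $\Lambda_{A_n}$. For every $\xi$, the graded module $H^*_c(S_x,\cF\otimes\bh_x^*\cL_\xi)$ is a quotient of $H^*_c(S_x,\cF)$, and both are free and concentrated in even degrees.
\end{theorem}

\subsection{Comparison with earlier work}

\subsubsection{Rational coefficients}
The proofs in \cite{NP01} and \cite{ILZ24} reduce to minuscule and quasi-minuscule $\lambda$ and count Littelmann paths. They give the case $\xi=\xi(\nu)$ of Corollary \ref{c:characters}. The case $\xi=\xi(\mu+\nu)$ in equal characteristic is the theorem of \cite{FGV01}, whose proof uses a global curve. In that setting one could also recover Theorem \ref{t:main} for $\KK$ from \cite{FGV01} by Fourier inversion. We argue in the opposite direction and do not use any earlier form of the formula. To our knowledge the decomposition has not been observed before in either characteristic.

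\subsubsection{Other coefficients and other levels}
In equal characteristic, \cite{BGMRR19} deduces an Iwahori--Whittaker model with integral and modular coefficients from the rational formula. That model describes the Whittaker coefficients for a generic character. Motivic and Betti versions are given in \cite{CvdHS26} and \cite{San26}; both use the rational formula as input. In mixed characteristic, Iwahori--Whittaker sheaves are studied in \cite{ALWY23}, and the Hecke categories of the two characteristics are compared in \cite{Ban23}. Our theorems treat all characters at once, together with the way in which they are glued. A global counterpart of this family of coefficients appears in \cite{Ber14}.

\subsubsection{Borrowed ideas}
Cutting Bott--Samelson varieties by semi-infinite orbits is the gallery method of \cite{GL05}, and the splitting of extensions for parity reasons is as in \cite{JMW14}. The relation between MV cycles and crystals through Levi subgroups of rank one comes from \cite{BG01}; see also \cite{BG08}. The description of tensor product multiplicities by the spaces $C_{\nu,m}$ goes back to \cite{PRV67}. Lemma \ref{l:top-any} adapts an argument of \cite{BGMRR19}. Proposition \ref{p:weyl} is a variant of a statement conjectured in \cite{JMW16} and proved, in equal characteristic and by another method, in \cite{BGMRR19}.

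\subsection{Strategy of the argument}

\begin{itemize}
\item Pulling back or pushing forward along a $\mathbb P^1$-fibration of affine flag varieties changes a box by at most one step in one direction. There are no extensions of odd degree between boxes. This proves Theorem \ref{t:flags}.
\item So for $\Lambda=\KK$ the direct image of $\cA_\lambda$ is a sum of shifted boxes. Its untwisted cohomology is a weight space, which lies in a single degree. This fixes all the shifts.
\item Twisting by a character either kills the cohomology of a box or leaves it unchanged. Which boxes survive is decided one simple root at a time, by a computation in rank one.
\item For $\OO$ and $\LL$, the sheaf $\cA_\lambda$ need not be a summand of a Bott--Samelson complex. We reach it through the perverse cohomology of such a complex and a spectral sequence.
\end{itemize}

Section \ref{s:notation} fixes notation and Section \ref{s:boxes} studies boxes. Sections \ref{s:BS}, \ref{s:char0} and \ref{s:integral} carry out the steps above. Section \ref{s:functions} treats Frobenius and passes to functions. The facts that we need about representations are in Appendix \ref{s:weyl}.

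\section{Notation}\label{s:notation}

We keep the notation of the introduction, and add the following.
\begin{itemize}
\item All spaces are perfect schemes or ind-schemes over $k$, defined over $\FF_q$. In equal characteristic we pass to perfections. For loop groups, affine flag varieties and their sheaf theory see \cite{Zhu17,BS17}.
\item Complexes on affine flag varieties are constructible with bounded support, and functors are derived. For a closed subscheme $Y$, the symbol $\Lambda_Y$ denotes the constant sheaf extended by zero.
\item Trace maps are normalized by fixing finite type models. A change of model rescales them by powers of $p$.
\item $\cO_0$ is the ring of integers of $F_0$. The character $\psi\colon F_0/\cO_0\to\OO^\times$ is nontrivial on $\varpi^{-1}\cO_0/\cO_0$. On each $\varpi^{-s}\cO/\cO$, the sheaf $\cL_\psi$ is the summand of the direct image of $\Lambda$ under the Lang isogeny whose trace function is $\psi$.
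\item Objects of $\Rep_\Lambda(\hat G)$ are finitely generated over $\Lambda$. A module is \emph{Weyl-filtered} if it has a finite filtration with quotients of the form $V^\lambda$.
\item For $\alpha\in\Delta$, $M_\alpha$ is the standard Levi subgroup with roots $\pm\alpha$, and $\pr_\alpha\colon A\to\Gr_{\Ga}$ is the $\alpha$th projection.
\end{itemize}

We use the geometric Satake equivalence in the following form. See \cite{MV07} in equal characteristic, and \cite{Zhu17}, \cite{Yu22} and \cite[Chapter VI]{FS21} in mixed characteristic.
\begin{enumerate}
\item[(S1)] $\MV_{\lambda,\nu}$ is nonempty exactly when $\nu$ is a weight of $V^\lambda$. It is then equidimensional of dimension $\br{\rho,\lambda+\nu}$.
\item[(S2)] $\cS$ is an equivalence from $\Rep_\Lambda(\hat G)$ to the category of $L^+G$-equivariant perverse sheaves on $\Gr_G$. On $\OO$-free modules it commutes with extension of scalars. There is a natural isomorphism $R\Gamma_c(S_\nu,\cS(V))[\br{2\rho,\nu}]\cong V_\nu$.
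\item[(S3)] $\cA_\lambda=\pH^0(j_{\lambda!}\Lambda[\br{2\rho,\lambda}])$, where $j_\lambda$ is the inclusion of $\Gr_\lambda$.
\item[(S4)] Let $P$ be a standard parabolic with Levi $M$. Let $\CT_M$ be $*$-pullback to $\Gr_P$ followed by $!$-pushforward to $\Gr_M$, shifted by $\br{2\rho-2\rho_M,\nu}$ on the component of $\varpi^\nu$. Then $\CT_M\cS(V)\cong\cS_M(V|_{\hat M})$, compatibly with the weight spaces in (S2).
\end{enumerate}

For a complex $\cF$ on $\Gr_G$ we set
\[
\Pi_\nu\cF=(\bh_\nu)_!(\cF|_{S_\nu})[\br{2\rho,\nu}],\qquad\Pi_\nu(V)=\Pi_\nu\cS(V).
\]
For $M=M_\alpha$, the preimage in $\Gr_P$ of the semi-infinite orbit $S^M_\nu\subset\Gr_M$ is $S_\nu$. Base change therefore gives
\begin{equation}\label{e:CT}
\Pi^M_\nu\CT_M\cF\cong\pr_{\alpha!}\Pi_\nu\cF .
\end{equation}

\section{Boxes and character sheaves}\label{s:boxes}

\subsection{Boxed complexes}

\begin{definition}
A complex on $A$ is \emph{boxed} if it is a finite direct sum of even shifts of the $\omega_n$.
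\end{definition}

For $d\in\NN^\Delta$ let $\pi_d\colon A\to A$ be multiplication by $(\varpi^{d_\alpha})_\alpha$.

\begin{lemma}\label{l:boxed}
\begin{enumerate}
\item $\Hom(\omega_n,\omega_m[i])=0$ for odd $i$. Extensions and direct summands of boxed complexes are boxed.
\item We have $\pi_d^*\Lambda_{A_n}=\Lambda_{A_{n+d}}$, $\pi_{d!}\omega_n=\omega_{\max(n-d,0)}$ and $\pr_{\alpha!}\omega_n=\omega_{n_\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any complex $K$ on $A$, adjunction gives
\begin{equation}\label{e:adj}
\Hom(K,\omega_m)=\Hom(R\Gamma_c(A_m,K),\Lambda).
\end{equation}
As $A_m\cap A_n$ is an affine space, this proves the vanishing. So extensions of boxed complexes split. The ring $\operatorname{End}(\omega_n)=\Lambda$ is local, so the claim about summands follows from the Krull--Schmidt theorem.

For (2), note that $\pi_d^{-1}(A_n)=A_{n+d}$. In Teichm\"uller coordinates, the maps from $A_n$ onto its images under $\pi_d$ and $\pr_\alpha$ are coordinate projections of affine spaces.
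\end{proof}

\subsection{Fourier transform}

For $K$ supported on a box, let $\widehat K$ be the $!$-pushforward to $\fX$ of the complex $K(a)\otimes\cL_\psi(\xi\cdot a)$ on $\fX\times A$. Its stalk at $\xi$ is $R\Gamma_c(A,K\otimes\cL_\xi)$. If $K$ is supported on $A_n$, then $\widehat K$ is pulled back from the affine space $\fX_n=\fX/\varpi^n\fX$, where $\varpi^n\fX=\prod\varpi^{n_\alpha}L^+\Ga$. Any finite collection of such complexes can thus be handled on one $\fX_n$.

Let $\cD$ be the thick triangulated subcategory generated by the $\omega_n$.

\begin{lemma}\label{l:fourier}
\begin{enumerate}
\item $\widehat{\omega_n}=\Lambda_{\varpi^n\fX}$.
\item $K$ can be recovered functorially from $\widehat K$. In particular, $\widehat K=0$ implies $K=0$.
\item For $K\in\cD$ there is a natural map $\gamma$ from the constant complex on $\fX$ with value $R\Gamma_c(A,K)$ to $\widehat K$. For $K=\omega_n$ it is the restriction map $\Lambda_\fX\to\Lambda_{\varpi^n\fX}$.
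\end{enumerate}
\end{lemma}

\begin{proof}
Let $H=\varpi^{-s}\cO/\cO$ with $s>0$. The direct image of $\Lambda$ under the Lang isogeny of $H$ is the sum of the sheaves attached to the characters of $H(\FF_q)$. Its compactly supported cohomology is $R\Gamma_c(H,\Lambda)$, which has rank one and is accounted for by the trivial character. Hence $R\Gamma_c(H,\cL_\psi)=0$. By Lemma \ref{l:boxed}(2) and the K\"unneth formula, $R\Gamma_c(A_n,\cL_\xi)=0$ unless $n\le v(\xi)$. The pairing vanishes identically on $\varpi^n\fX\times A_n$, so (1) follows.

Identify $\fX_n$ with $A_n$ by means of $\varpi^{-n}$. The pairing is then symmetric, so the same vanishing holds in the variable $\xi$. Consequently the pushforward of $\cL_\psi(\xi\cdot(a-a'))$ to $A_n\times A_n$ is the constant sheaf on the diagonal, shifted by $-2|n|$. This is Fourier inversion, and it gives (2).

The restriction map $R\Gamma(\fX,\widehat K)\to\widehat K_0=R\Gamma_c(A,K)$ is an isomorphism for $K=\omega_n$ by (1). It is therefore an isomorphism for all $K\in\cD$. Define $\gamma$ to be the adjoint of its inverse.
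\end{proof}

We write $\gamma_\xi$ for the stalk of $\gamma$ at $\xi$. Suppose that $K=\bigoplus_j\omega_{n_j}[-b_j]$. Then $H^*_c(A,K)$ has a basis $(x_j)$ with $x_j$ in degree $b_j$, and
\begin{equation}\label{e:kernel}
\gamma_\xi\text{ is surjective on cohomology, with kernel spanned by the }x_j\text{ with }n_j\not\le v(\xi).
\end{equation}

\section{Bott--Samelson complexes}\label{s:BS}

\subsection{Semi-infinite orbits in affine flag varieties}

Let $I\subset L^+G$ be the Iwahori subgroup attached to $B$, and let $\widetilde W=X_*(T)\rtimes W$. Let $\cP\supset I$ be a parahoric subgroup, with Weyl group $W_\cP$. The ind-scheme $\Fl_\cP=LG/\cP$ is the disjoint union of the locally closed $LN$-orbits $S_x$, for $x\in\widetilde W/W_\cP$; see \cite[\S5]{AGLR22}. We have $S_x=LN/N_x$, where $N_x=LN\cap x\cP x^{-1}$. This group is a product over the positive roots,
\[
N_x(k)=\prod_{\beta>0}N_\beta(\varpi^{a_\beta(x)}\cO),\qquad a_\beta(x)\in\ZZ .
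\]
Taking Teichm\"uller expansions one root at a time, in order of height, gives a section of $LN\to S_x$. Define
\[
\bh_x\colon S_x\to A,\qquad ux\mapsto(\varpi^{-a_\alpha(x)}u_\alpha)_{\alpha\in\Delta}.
\]
For $\cP=L^+G$ and $x=\varpi^\nu$ this is $\bh_\nu$. We call a complex $\cF$ on $\Fl_\cP$ \emph{boxed} if $(\bh_x)_!(\cF|_{S_x})$ is boxed for every $x$.

Let $f\colon\Fl_I\to\Fl_\cP$ be the projection, and let $\bar x$ be the image of $x\in\widetilde W$. Then $N_x\subset N_{\bar x}$, and on $S_x$ we have
\begin{equation}\label{e:square}
\bh_{\bar x}\circ f=\pi_d\circ\bh_x,\qquad d_\alpha=a_\alpha(x)-a_\alpha(\bar x)\ge0 .
\end{equation}
Because of the section, $S_x\to S_{\bar x}$ is a trivial fibration with fibre $N_{\bar x}/N_x$.

For a simple affine reflection $s$, let $\cP_s=I\sqcup IsI$ and let $f_s$ be the corresponding projection.

\begin{proposition}\label{p:pushpull}
The functors $f_*$, for any $\cP$, and $f_s^*$, for any $s$, preserve boxed complexes.
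\end{proposition}

\begin{proof}
The preimage $f^{-1}(S_{\bar x})$ is a bundle over $S_{\bar x}$ with fibre the flag variety $\cP/I$. The orbits $S_x$ with $x\mapsto\bar x$ stratify it, and they meet the fibre in its Bruhat cells. As $f$ is proper, \eqref{e:square} shows that $(\bh_{\bar x})_!(f_*\cF|_{S_{\bar x}})$ is an iterated extension of the complexes $\pi_{d!}(\bh_x)_!(\cF|_{S_x})$. If $\cF$ is boxed, this is boxed by Lemma \ref{l:boxed}.

Now take $\cP=\cP_s$, and let $a_s$ be the simple affine root of $s$. The coset $\bar x$ has two elements $y$ and $z=ys$. Label them so that the affine root $y(a_s)$ has positive gradient $\beta$. The group $\cP_s$ has one more affine root than $I$, namely $-a_s$. Hence $N_y=N_{\bar x}$, while $N_z$ differs from $N_{\bar x}$ only in that $a_\beta(z)=a_\beta(\bar x)+1$.

Let $\cG$ be a complex on $\Fl_{\cP_s}$, and put $K=(\bh_{\bar x})_!(\cG|_{S_{\bar x}})$. On $S_y$ the map $f_s$ is an isomorphism and $d=0$. So $(\bh_y)_!(f_s^*\cG|_{S_y})=K$. On $S_z$ the map $f_s$ is a trivial $\mathbb A^1$-fibration, and there are two cases.
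\begin{itemize}
\item If $\beta$ is not simple, then $d=0$. The projection formula gives $(\bh_z)_!(f_s^*\cG|_{S_z})=K[-2]$.
\item If $\beta$ is simple, then $d$ is the basis vector $\epsilon_\beta$, and $\bh_z$ identifies $N_{\bar x}/N_z$ with $\ker\pi_d$. By $LN$-equivariance the square \eqref{e:square} is Cartesian. Base change gives $(\bh_z)_!(f_s^*\cG|_{S_z})=\pi_d^*K$.
\end{itemize}
In each case the result is boxed if $K$ is.
\end{proof}

\subsection{Proof of Theorem \ref{t:flags}}

Let $\tau\in\widetilde W$ have length zero, and let $s_1,\dots,s_r$ be simple affine reflections. The \emph{Bott--Samelson variety}
\[
D=\tau\cP_{s_1}\times^I\cdots\times^I\cP_{s_r}/I
\]
is perfectly smooth and proper, and it maps to $\Fl_\cP$ by multiplication. The direct image of $\Lambda_D$ is a \emph{Bott--Samelson complex}. By proper base change it equals
\[
f_*\,f_{s_r}^*f_{s_r*}\cdots f_{s_1}^*f_{s_1*}\,\delta_\tau ,
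\]
where $\delta_\tau$ is the skyscraper sheaf at $\tau$. The sheaf $\delta_\tau$ is boxed, since $\bh_\tau(\tau)=0$. By Proposition \ref{p:pushpull} and Lemma \ref{l:boxed}, every summand of a Bott--Samelson complex is boxed.

If $\tau s_1\cdots s_r$ is a reduced word for a minimal coset representative, then $D$ is a resolution of the corresponding Schubert variety $X$, and it is an isomorphism over the open $I$-orbit. For $\Lambda=\KK$ the decomposition theorem \cite{BBD82} then makes $\IC_X[-\dim X]$ a summand. The last assertion of Theorem \ref{t:flags} is \eqref{e:kernel}. \qed

\begin{remark}
The proof computes the multiplicities. Record a summand $\Lambda_{A_n}[-2i]$ on $S_x$ by the symbol $t^i[x,n]$, and use the notation above. If $\beta$ is not simple, then $f_s^*f_{s*}$ sends both $[y,n]$ and $[z,n]$ to $[y,n]+t[z,n]$. If $\beta$ is simple, it acts by
\[
[y,n]\mapsto[y,n]+[z,n+\epsilon_\beta],\qquad
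[z,n]\mapsto\begin{cases}t[y,n-\epsilon_\beta]+t[z,n]&n_\beta>0,\\ [y,n]+[z,n+\epsilon_\beta]&n_\beta=0.\end{cases}
\]
The multiplicities for $\IC_X$ follow from these by the Kazhdan--Lusztig recursion.
\end{remark}

\subsection{Two consequences on the affine Grassmannian}

\begin{lemma}\label{l:gen}
\begin{enumerate}
\item $\Pi_\nu\cF\in\cD$ for every $L^+G$-equivariant complex $\cF$ on $\Gr_G$.
\item For each dominant $\lambda$ there is an $L^+G$-equivariant boxed complex $\cE$ over $\OO$ that is supported on $\Gr_{\le\lambda}$ and nonzero on $\Gr_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The cohomology sheaves of $\cF$ are constant along $I$-orbits. So $\cF$ lies in the triangulated category generated by the extensions by zero of the constant sheaves on these orbits. By induction on the support, that category is generated by the Bott--Samelson complexes of the resolutions above.

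(2) Let $D\to\Gr_{\le\lambda}$ be a Bott--Samelson resolution. Put $Y=L^+G\times^ID$, and let $\cE$ be the direct image of $\OO_Y$ on $\Gr_G$. Prefixing a reduced word for $w_0\in W$ to the word of $D$ gives a Bott--Samelson variety $D'$ with a birational map $g\colon D'\to Y$ over $\Gr_G$. Both varieties are perfectly smooth and proper. The composite of $\OO_Y\to g_*\OO_{D'}$ with the Gysin map is a scalar, and it is invertible on a dense open set. So $\cE$ is a summand of a Bott--Samelson complex.
\end{proof}

For equivariant $\cF$ we write $\Wh_\nu(\cF)=\widehat{\Pi_\nu\cF}$, with stalks $\Wh_{\nu,\xi}(\cF)$. By Lemma \ref{l:gen}(1) and (S2), we have a natural map $\gamma_\xi\colon V_\nu\to H^0\Wh_{\nu,\xi}(V)$.

\section{Rational coefficients}\label{s:char0}

\subsection{Cohomology in top degree}

In this subsection $\Lambda$ is arbitrary.

Conjugation by $L^+T_{\rm ad}=(L^+\mathbb G_m)^\Delta$ preserves $\MV_{\lambda,\nu}$. This group is connected, so it preserves each MV cycle $Z$. The map $\bh_\nu$ is equivariant for the scaling action on $A$. That action has finitely many orbits on each box, and the orbit closures are the boxes. So the closure of $\bh_\nu(Z)$ is a box, as claimed in the introduction.

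If $G$ has semisimple rank one, then $\bh_\nu$ is an isomorphism. Together with (S1) this gives, for every weight $\nu$ of $V^\lambda$,
\begin{equation}\label{e:rank1}
\bh_\nu(\MV_{\lambda,\nu})=A_r,\qquad r=\tfrac12\br{\alpha,\lambda+\nu}.
\end{equation}

\begin{lemma}\label{l:top}
Let $X\subset S_\nu$ be closed, and let $\cL$ be a local system of rank one on $X$.
\begin{enumerate}
\item If $\cF$ is equivariant and lies in ${}^pD^{\le0}$, then $H^i_c(X,\cF\otimes\cL)=0$ for $i>\br{2\rho,\nu}$.
\item $H_c^{\br{2\rho,\nu}}(X,\cA_\lambda\otimes\cL)=\bigoplus_{Z\subset X}H_c^{2\dim Z}(Z,\cL)$, where $Z$ runs over the MV cycles of $\MV_{\lambda,\nu}$ contained in $X$. This is compatible with restriction to closed subsets of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $X\cap\Gr_\eta$ the complex $\cF$ lies in degrees $\le-\br{2\rho,\eta}$, and this space has dimension at most $\br{\rho,\eta+\nu}$. This gives (1).

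By (S3), the fibre of $j_{\lambda!}\Lambda[\br{2\rho,\lambda}]\to\cA_\lambda$ lies in ${}^pD^{\le-1}$. So by (1) the left side of (2) is $H_c^{2\br{\rho,\lambda+\nu}}(X\cap\Gr_\lambda,\cL)$. The components of $X\cap\Gr_\lambda$ of dimension $\br{\rho,\lambda+\nu}$ are dense open subsets of the cycles $Z\subset X$.
\end{proof}

For $m\in(\NN\cup\{\infty\})^\Delta$, let $A_m$ be the union of the boxes $A_n$ with $n\le m$. Apply the lemma to $X=\bh_\nu^{-1}(A_m)$ and use the trace maps of the cycles. We find that $R\Gamma_c(A_m,\Pi_\nu\cA_\lambda)$ lies in degrees $\le0$, and that
\begin{equation}\label{e:basis}
H^0_c(A_m,\Pi_\nu\cA_\lambda)=\bigoplus_{n(Z)\le m}\Lambda .
\end{equation}
The restriction maps between these groups are the coordinate projections.

For $m=n(Z)$, the $Z$th coordinate in \eqref{e:basis} corresponds under \eqref{e:adj} to a map $\Pi_\nu\cA_\lambda\to\omega_{n(Z)}$. Together these maps define
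\[
c\colon\Pi_\nu\cA_\lambda\longrightarrow\bigoplus_Z\omega_{n(Z)} .
\]
The construction commutes with extension of scalars. The group $H^0_c(A_m,\omega_n)$ is $\Lambda$ if $n\le m$, and is zero otherwise. It follows from the definition of $c$ that
\begin{equation}\label{e:cm}
H^0_c(A_m,c)\text{ is an isomorphism for every }m .
\end{equation}

\subsection{The decomposition}

\begin{proposition}\label{p:char0}
For $\Lambda=\KK$ the map $c$ is an isomorphism.
\end{proposition}

\begin{proof}
By Theorem \ref{t:flags}, $\Pi_\nu\cA_\lambda\cong\bigoplus_j\omega_{n_j}[-b_j]$ for some integers $b_j$. Then $R\Gamma_c(A,\Pi_\nu\cA_\lambda)=\bigoplus_j\KK[-b_j]$. By (S2), all $b_j$ are zero. So the source and the target of $c$ are both direct sums of objects $\omega_m$. By \eqref{e:adj} and \eqref{e:cm}, $c$ induces a bijection on $\Hom(-,\omega_m)$ for every $m$. Yoneda's lemma concludes the proof.
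\end{proof}

\begin{proposition}\label{p:kernel}
Let $V\in\Rep_\KK(\hat G)$ and $m=v(\xi)$. Then $\Wh_{\nu,\xi}(V)$ lies in degree zero, and $\gamma_\xi$ induces an isomorphism $C_{\nu,m}(V)\cong H^0\Wh_{\nu,\xi}(V)$.
\end{proposition}

\begin{proof}
Since $V$ is semisimple, $K=\Pi_\nu(V)$ has the form $\bigoplus_j\omega_{n_j}$. By \eqref{e:kernel}, the map $\gamma_\xi$ is surjective and its kernel is $\sum_\alpha Q_\alpha$. Here $Q_\alpha$ is spanned by the $x_j$ with $n_{j,\alpha}>m_\alpha$. Equivalently, $Q_\alpha$ is the kernel of the restriction map
\[
V_\nu=H^0_c(\Gr_{\Ga},\pr_{\alpha!}K)\longrightarrow H^0_c(\varpi^{-m_\alpha}\cO/\cO,\pr_{\alpha!}K).
\]
We must show that $Q_\alpha=\Fil_\alpha^{m_\alpha+1}V_\nu$.

By \eqref{e:CT} and (S4), the displayed map depends only on $V|_{\hat M_\alpha}$, and it does so functorially. So we may assume that $G=M_\alpha$, that $V=V^\lambda$, and that $\nu$ is a weight of $V$. Then $V_\nu$ is a line, and $K=\omega_r$ with $r$ as in \eqref{e:rank1}. Thus $Q_\alpha=V_\nu$ if $r>m_\alpha$, and $Q_\alpha=0$ otherwise. The lowest weight of $V$ is $\nu-r\alpha^\vee$, so $\Fil_\alpha^{m_\alpha+1}V_\nu$ has the same description.
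\end{proof}

\begin{remark}\label{r:sharp}
Let $\Lambda=\KK$ and $d=\br{2\rho,\lambda}$. If $\dim V^\lambda_\nu\ge2$, then $\cA_\lambda|_{S_\nu}$ is not a direct sum of shifted simple perverse sheaves. Indeed, it would then have a summand $\IC_Z[d-\dim Z]$ for every MV cycle $Z$. Each $Z$ is closed and $T$-stable in $S_\nu$, so it contains $\varpi^\nu$. The stalk of $\cH^{-d}\cA_\lambda$ at $\varpi^\nu$ would have dimension at least two. But this stalk is a line, because Bott--Samelson resolutions have connected fibres.

Suppose that $G$ is simply laced. Let $N'\subset N$ be a normal subgroup generated by root subgroups, with $N/N'$ nonabelian. Then there is a standard Levi $M$ of type $A_2$, with simple roots $\alpha$ and $\beta$, such that $N\cap M$ embeds in $N/N'$. Take $\lambda$ regular and $\nu=w_0\lambda+\alpha^\vee+\beta^\vee$. Then $\MV_{\lambda,\nu}$ consists of two surfaces. So does the corresponding intersection for $M$, which it contains, and hence $\MV_{\lambda,\nu}\subset S^M_\nu$. Thus $\MV_{\lambda,\nu}$ embeds as a closed subscheme of $\Gr_{N/N'}$, and the direct image of $\cA_\lambda$ there is not semisimple.
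\end{remark}

\section{Integral and modular coefficients}\label{s:integral}

By Lemma \ref{l:top}(1), the complex $\Wh_\nu(V)$ lies in degrees $\le0$ for every $V$. Hence $V\mapsto\cH^0\Wh_\nu(V)$ is right exact. For $V=V^\lambda$ we first compute this sheaf. We then show that the other cohomology sheaves vanish.

\subsection{Degree zero}

\begin{lemma}\label{l:top-any}
For every $\Lambda$ and $\xi$, the map $c$ induces an isomorphism
\[
H^0\Wh_{\nu,\xi}(V^\lambda)\cong\bigoplus_{n(Z)\le v(\xi)}\Lambda .
\]
\end{lemma}

\begin{proof}
Put $m=v(\xi)$. By Lemma \ref{l:top}(2), the left side is $\bigoplus_ZH_c^{2\dim Z}(Z,\bh_\nu^*\cL_\xi)$. Each summand is the module of coinvariants of the monodromy character on a smooth dense open subset of $Z$. This character takes values in the roots of unity of $p$-power order, and these inject into $\LL^\times$. So the summand is $\Lambda$ or $0$, and which case occurs does not depend on $\Lambda$.

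The summand is $\Lambda$ when $n(Z)\le m$, because $\cL_\xi$ is trivial on $A_m$. For $\Lambda=\KK$ these summands exhaust the dimension, by Proposition \ref{p:char0}. So all the other summands vanish, for every $\Lambda$. Therefore the restriction map $H^0_c(A,K\otimes\cL_\xi)\to H^0_c(A_m,K)$ is bijective for $K=\Pi_\nu\cA_\lambda$. It is also bijective for $K=\omega_n$. Now apply \eqref{e:cm}.
\end{proof}

\subsection{Perverse cohomology of boxed complexes}

For an equivariant complex $\cE$, define the representation $E^b$ by $\cS(E^b)=\pH^b(\cE)$.

\begin{lemma}\label{l:rank1}
Suppose that $G$ has semisimple rank one. Let $\cE$ be an equivariant complex over $\OO$ such that each $\Pi_\nu\cE$ is a shift of a boxed complex. Then every $E^b$ is Weyl-filtered.
\end{lemma}

\begin{proof}
We may work on one connected component of $\Gr_G$. Its Schubert varieties are $X_r=\Gr_{\le\eta+r\alpha^\vee}$ for $r\ge0$, where $\eta$ is the minimal dominant cocharacter of the component. Their dimensions are $d_r=d_0+2r$. Let $j_r$ be the inclusion of the open orbit of $X_r$, and put $X_{-1}=\varnothing$.

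By \eqref{e:rank1}, each complex $R\Gamma_c(S_\nu,\OO_{X_r}[d_r])[\br{2\rho,\nu}]$ lies in degree zero. The weight functors are exact and jointly conservative, so $\OO_{X_r}[d_r]$ is perverse. This has two consequences.
\begin{itemize}
\item The cone of $j_{r!}\OO[d_r]\to\OO_{X_r}[d_r]$ is $\OO_{X_{r-1}}[d_r]$, which lies in perverse degree $-2$. So $\OO_{X_r}[d_r]=\cA_{\eta+r\alpha^\vee}$ by (S3).
\item The $!$-restriction of $\OO_{X_r}[d_r]$ to $X_{r-1}$ lies in ordinary degrees $\ge2-d_r$. So $\cH^0(j_{r*}\OO)=\OO_{X_r}$.
\end{itemize}

Take $\nu=s_\alpha\eta$ and identify $S_\nu$ with $A$. By \eqref{e:rank1}, $S_\nu\cap X_r=A_r$, so $S_\nu$ meets every orbit of the component. By hypothesis, the cohomology sheaves of $\cE$ therefore occur in degrees of one parity. Each of them is a sheaf $\cH$ with the following property:
\begin{quote}
$(*)$ $\cH$ is constant along orbits, and $\cH|_{S_\nu}\cong\bigoplus_r\OO_{A_r}^{\oplus c_r}$ for some $c_r\ge0$.
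\end{quote}

Let $\cH\neq0$ satisfy $(*)$, and let $r$ be maximal with $c_r\ne0$. Consider the adjunction map
\[
\cH\longrightarrow\cH^0(j_{r*}j_r^*\cH)=\OO_{X_r}^{\oplus c_r}.
\]
On $S_\nu$ it kills the summands $\OO_{A_{r'}}$ with $r'<r$, because $\OO_{A_r}$ has no nonzero subsheaf supported on a proper closed subset. On $\OO_{A_r}^{\oplus c_r}$ it is a constant matrix, and it is invertible on a dense open set. So the map is surjective, and its kernel satisfies $(*)$ with smaller support.

By induction, $\cE$ is an iterated extension of shifts of the sheaves $\cA_{\eta+r\alpha^\vee}$, and all the shifts have the same parity. The long exact sequences of perverse cohomology thus break into short exact ones. This proves the lemma.
\end{proof}

\begin{proposition}\label{p:weyl}
For any $G$, let $\cE$ be an equivariant boxed complex over $\OO$. Then every $E^b$ is Weyl-filtered, and $\pH^b(\cE\otimes\Lambda)=\cS(E^b\otimes\Lambda)$ for $\Lambda=\KK,\LL$.
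\end{proposition}

\begin{proof}
Write $\Pi_\nu\cE\cong\bigoplus_j\omega_{n_j}[-b_j]$. The weight functors are exact, so the weight space $E^b_\nu$ has the basis $(x_j)_{b_j=b}$. Hence each $E^b$ is free. The second assertion follows from this and (S2).

By Proposition \ref{p:kernel}, the functor $\Wh_{\nu,\xi}$ is t-exact on equivariant complexes over $\KK$. So $H^b$ of the map $\gamma_\xi$ for $\cE\otimes\KK$ is the map $\gamma_\xi$ for $E^b\otimes\KK$. Take $\xi_\alpha=\varpi^{r-1}$ with $r\ge1$, and let the other coordinates of $\xi$ be zero. Comparing \eqref{e:kernel} with Proposition \ref{p:kernel} shows that $\Fil^r_\alpha E^b_\nu\otimes\KK$ is spanned by the $x_j$ with $b_j=b$ and $n_{j,\alpha}\ge r$.

By \eqref{e:CT} and Lemma \ref{l:boxed}(2), we may apply Lemma \ref{l:rank1} to $\CT_{M_\alpha}\cE$. By (S4), it shows that $E^b|_{\hat M_\alpha}$ is Weyl-filtered. Lemma \ref{l:C}(1) for $\hat M_\alpha$ then shows that $E^b_\nu/\Fil^r_\alpha E^b_\nu$ is torsion free. So $\Fil^r_\alpha E^b_\nu$ is the $\OO$-span of the same vectors $x_j$.

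One basis of $E^b_\nu$ is thus adapted to the filtrations for all $\alpha$ at once. Hence every $C_{\nu,m}(E^b)$ is free, and Lemma \ref{l:criterion} applies.
\end{proof}

\subsection{Vanishing in negative degrees}

\begin{proposition}\label{p:integral}
For $\Lambda=\LL$ and $\Lambda=\OO$ the map $c$ is an isomorphism.
\end{proposition}

\begin{proof}
By Nakayama's lemma, applied to the stalks of the cone, it suffices to treat $\Lambda=\LL$. Fix $\nu$ and $\xi$, and write $L^a(V)=H^a\Wh_{\nu,\xi}(V)$. By Lemmas \ref{l:fourier} and \ref{l:top-any}, it suffices to prove that $L^a(V^\lambda)=0$ for $a<0$. We argue by induction on $\lambda$ for the dominance order.

Take $\cE$ as in Lemma \ref{l:gen}(2), and use subscripts for extension of scalars. The perverse filtration gives a spectral sequence
\[
\mathrm E_2^{a,b}=L^a(E^b_\LL)\ \Longrightarrow\ H^{a+b}\Wh_{\nu,\xi}(\cE_\LL),
\]
with finitely many nonzero terms, all in the columns $a\le0$.

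\emph{Step 1: the edge maps $L^0(E^b_\LL)\to H^b\Wh_{\nu,\xi}(\cE_\LL)$ are bijective.}
For $\xi=0$ this is the exactness of the weight functors. The map $\gamma_\xi$ commutes with the edge maps, and by \eqref{e:kernel} it is surjective for $\cE_\LL$. So the edge maps are surjective for every $\xi$.

By Proposition \ref{p:weyl}, $E^b$ has a Weyl filtration. The functor $L^0$ is right exact, and by Lemma \ref{l:top-any} its dimension on a Weyl module is the same over $\LL$ and $\KK$. Hence
\[
\dim L^0(E^b_\LL)\le\dim L^0(E^b_\KK)=\dim H^b\Wh_{\nu,\xi}(\cE_\KK)=\dim H^b\Wh_{\nu,\xi}(\cE_\LL).
\]
The first equality holds by t-exactness over $\KK$, and the second holds because $\cE$ is boxed. This proves Step 1.

It follows that every differential landing in the column $a=0$ vanishes, and that $\mathrm E_\infty^{a,b}=0$ for $a<0$.

\emph{Step 2: the negative columns vanish.}
The Weyl factors of $E^b_\LL$ have highest weights $\le\lambda$. So there are exact sequences
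\[
0\to(V^\lambda)^{\oplus t_b}\to E^b_\LL\to R^b\to0 ,
\]
in which $R^b$ is filtered by Weyl modules of highest weight $<\lambda$. Some $t_b$ is nonzero, since $\cE$ does not vanish on $\Gr_\lambda$. By induction $L^a(R^b)=0$ for $a<0$. Therefore
\[
\mathrm E_2^{a,b}=L^a(V^\lambda)^{\oplus t_b}\qquad(a<0).
\]

Suppose that $L^a(V^\lambda)\neq0$ for some $a<0$. Choose the largest such $a$, and the largest $b$ with $t_b\ne0$. A differential into position $(a,b)$ starts at $(a-r,b+r-1)$ with $r\ge2$, and that term is zero by the choice of $b$. A differential out of $(a,b)$ lands in the column $a+r$. That column is zero unless $a+r=0$, and in that case the differential vanishes by Step 1. So $\mathrm E_\infty^{a,b}=\mathrm E_2^{a,b}\neq0$, which contradicts Step 1.
\end{proof}

Propositions \ref{p:char0} and \ref{p:integral} prove Theorem \ref{t:main}, apart from the compatibility with Frobenius, which is checked in Section \ref{s:functions}. The second formula of the theorem follows from the first by the projection formula.

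\subsection{Arbitrary representations}\label{s:allV}

\begin{proof}[Proof of Theorem \ref{t:allV}]
Let $P$ be Weyl-filtered. By Theorem \ref{t:main} and Lemma \ref{l:boxed}(1), $\Pi_\nu(P)$ is a direct sum of objects $\omega_n$. This is the ``if'' part of (3). It also shows that $\Wh_\nu(P)$ is a sheaf with free stalks, and that $\gamma$ is surjective for $P$.

(1) We claim that, for every $V$, the map $\gamma_\xi\colon V_\nu\to H^0\Wh_{\nu,\xi}(V)$ is surjective with kernel $\sum_\alpha\Fil_\alpha^{v(\xi_\alpha)+1}V_\nu$. Over $\KK$ this is Proposition \ref{p:kernel}.

Let $P$ be Weyl-filtered over $\OO$. The kernel of $\gamma_\xi$ has free quotient by the first paragraph, and the sum has free quotient by Lemma \ref{l:C}(1). These two submodules agree after tensoring with $\KK$, so they are equal. Reduction gives the claim for $P\otimes\LL$.

By (R1) of Appendix \ref{s:weyl}, every $V$ over $\OO$ or $\LL$ is a quotient of a module of one of these two kinds. Both $H^0\Wh_{\nu,\xi}$ and $C_{\nu,v(\xi)}$ are right exact. So $\gamma_\xi$ is surjective for all $V$, and for each of the two functors the kernel for $V$ is the image of the kernel for the covering module. The claim follows. Thus $\gamma$ induces a natural isomorphism $\cC_\nu(V)\cong\cH^0\Wh_\nu(V)$.

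The stupid filtration of $P^\bullet$ makes $\cS(V)$ a filtered complex with graded pieces $\cS(P^i)[-i]$. So $\Wh_\nu(V)$ is a filtered complex with graded pieces $\cC_\nu(P^i)[-i]$, and its connecting maps are induced by the differentials of $P^\bullet$. A filtered complex whose $i$th graded piece is a sheaf in degree $i$ is isomorphic to the complex formed by these sheaves and connecting maps \cite[\S3.1]{BBD82}. This proves (1).

(2) Put $m=v(\xi(\mu+\nu))$. By (1), the stalk is the complex of free modules $C_{\nu,m}(P^\bullet)$. By Lemma \ref{l:C}(2), it is zero if $\mu$ is not dominant. Otherwise its dual is $\Hom_{\hat G}(P^\bullet\otimes V^\mu,\nabla^{\mu+\nu})$, which computes $R\Hom$ by (R2).

(3) It remains to prove the ``only if'' part. Suppose that every $\Pi_\nu(V)$ is a sum of shifted boxes. By (S2) it is then a sum of objects $\omega_n$. So $V$ is free over $\Lambda$, and each $\Wh_{\nu,\xi}(V)$ is a free module in degree zero. By (2) with $\mu=0$, we get $\Ext^i_{\hat G}(V,\nabla^\nu)=0$ for all $i>0$ and all dominant $\nu$. Hence $V$ is Weyl-filtered by (R2).
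\end{proof}

\begin{proof}[Proof of Corollary \ref{c:characters}]
Theorem \ref{t:main} and Lemma \ref{l:fourier}(1) give the vanishing and the basis. Theorem \ref{t:allV}(1) identifies the remaining group with $C_{\nu,v(\xi)}(V^\lambda)$, and Lemma \ref{l:C}(2) describes its dual. The basis identifies this group with its dual. For $\Lambda=\KK$ we have $\nabla^{\mu+\nu}=V^{\mu+\nu}$. So for dominant $\mu$ we obtain
\[
H_c^{\br{2\rho,\nu}}(\MV_{\lambda,\nu},\cA_\lambda\otimes(h^\nu_\mu)^*\cL_\psi)\cong\Hom_{\hat G}(V^\lambda\otimes V^\mu,V^{\mu+\nu})(-\br{\rho,\nu}).
\]
With the vanishing statements, this is \cite[Conjecture 1.3]{ILZ24}.
\end{proof}

\section{Frobenius and the classical formula}\label{s:functions}

Fix a square root of $q$. Give $\cA_\lambda$ the Weil structure for which its restriction to $\Gr_\lambda$ is $\Lambda[\br{2\rho,\lambda}](\br{\rho,\lambda})$.

By Macdonald's formula for the Satake transform, the number of $\FF_{q^r}$-points of $\Gr_\lambda\cap S_\nu$ is a polynomial in $q^r$. By the Lang--Weil estimate, the number of MV cycles fixed by the $r$th power of Frobenius is then independent of $r$. So every MV cycle is defined over $\FF_q$. The trace maps are thus Frobenius-equivariant, and with twists each summand of \eqref{e:basis} is
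\[
H_c^{2\dim Z}(Z,\Lambda)(\br{\rho,\lambda})=\Lambda(-\br{\rho,\nu}).
\]
Hence $c$ is a morphism of Weil complexes $\Pi_\nu\cA_\lambda\to\bigoplus_Z\omega_{n(Z)}(-\br{\rho,\nu})$. This completes the proof of Theorem \ref{t:main}.

Now take $\Lambda=\KK$. Let $H_\lambda$ be the trace function of $\cA_\lambda$ multiplied by $(-1)^{\br{2\rho,\lambda}}$. This is the spherical Hecke operator attached to $V^\lambda$. The trace function of $\omega_n$ is the uniform probability measure on $A_n(\FF_q)$, so Theorem \ref{t:main} gives the following.

\begin{corollary}
For every function $\phi\colon(F_0/\cO_0)^\Delta\to\KK$,
\[
\sum_{x\in S_\nu(\FF_q)}H_\lambda(x)\,\phi(\bh_\nu(x))=q^{\br{\rho,\nu}}\sum_Zq^{-|n(Z)|}\sum_{a\in A_{n(Z)}(\FF_q)}\phi(a).
\]
\end{corollary}

Let $\nu$ be dominant and take $\phi(a)=\psi(\xi(\nu)\cdot a)$. By Corollary \ref{c:characters}, the right side is $q^{\br{\rho,\nu}}$ if $\nu=\lambda$, and is zero otherwise. This is the Casselman--Shalika formula as stated in \cite{FGKV98}.

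\appendix

\section{Weyl filtrations}\label{s:weyl}

We use the following known results. Let $U^+$ be the divided power algebra over $\Lambda$ generated by the $e_\alpha^{(r)}$.
\begin{enumerate}
\item[(R1)] Every $V\in\Rep_\Lambda(\hat G)$ has a finite resolution by Weyl-filtered modules. Every $V$ over $\LL$ is a quotient of $P\otimes\LL$ for some Weyl-filtered $P$ over $\OO$. One may use projective modules over a generalized Schur algebra; see \cite{Don86} and \cite[II.A, II.B]{Jan03}.
\item[(R2)] A $\Lambda$-free $V$ is Weyl-filtered if and only if $\Ext^i_{\hat G}(V,\nabla^\eta)=0$ for all $i>0$ and all dominant $\eta$. Over $\OO$, this holds if and only if $V\otimes\LL$ is Weyl-filtered \cite[II.4.16, II.B.9]{Jan03}. Tensor products of Weyl-filtered modules are Weyl-filtered \cite{Mat90}.
\item[(R3)] The Weyl module of lowest weight $-\eta$ is the quotient of $U^+$ by the left ideal generated by the $e_\alpha^{(r)}$ with $r>\br{\alpha,\eta}$. It has a basis of weight vectors such that each $\Fil^j_\alpha$ is spanned by a subset of the basis \cite[Theorems 14.3.2 and 14.4.11]{Lus93}.
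\end{enumerate}

\begin{lemma}\label{l:C}
\begin{enumerate}
\item The functor $C_{\nu,m}$ is right exact and commutes with extension of scalars. It sends Weyl-filtered modules to free modules.
\item Let $\mu+\nu$ be dominant and $m_\alpha=\br{\alpha,\mu+\nu}$, and let $V$ be $\Lambda$-free. If $\mu$ is dominant, then there is a natural isomorphism
\[
\Hom_\Lambda(C_{\nu,m}(V),\Lambda)\cong\Hom_{\hat G}(V\otimes V^\mu,\nabla^{\mu+\nu}).
\]
If $\mu$ is not dominant, then $C_{\nu,m}(V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first sentence holds because $C_{\nu,m}$ is the cokernel of a map between finite sums of weight spaces. Freeness is an issue only over $\OO$. For Weyl modules it follows from (R3). Let $0\to P'\to P\to P''\to0$ be exact, with $C_{\nu,m}(P')$ and $C_{\nu,m}(P'')$ free. The map $C_{\nu,m}(P')\to C_{\nu,m}(P)$ is injective after tensoring with $\KK$, by semisimplicity. So it is injective, and $C_{\nu,m}(P)$ is free.

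(2) Let $\mu$ be dominant. The module $Q=(\nabla^{\mu+\nu})^*$ is the Weyl module of lowest weight $-\mu-\nu$. By the universal property of $V^\mu$,
\[
\Hom_{\hat G}(V\otimes V^\mu,\nabla^{\mu+\nu})=\Hom_{\hat B}(Q\otimes\mu,V^*),
\]
where $\hat B$ is the positive Borel subgroup. By (R3), the right side consists of the vectors of weight $-\nu$ in $V^*$ that are killed by all $e_\alpha^{(r)}$ with $r>m_\alpha$. This is the dual of $C_{\nu,m}(V)$.

Suppose instead that $\br{\alpha,\mu}<0$ for some $\alpha\in\Delta$. Then $r=\br{\alpha,\nu}>m_\alpha$. Over $\KK$, the operator $e_\alpha^{(r)}$ maps $V_{s_\alpha\nu}$ onto $V_\nu$, so $C_{\nu,m}$ vanishes. By (1) it vanishes on Weyl-filtered modules over $\OO$ and on their reductions. By (R1) and right exactness it vanishes on all modules.
\end{proof}

The proof of the next lemma uses the canonical filtration of \cite{Fri85}.

\begin{lemma}\label{l:criterion}
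Let $V\in\Rep_\OO(\hat G)$ be free. If every $C_{\nu,m}(V)$ is free, then $V$ is Weyl-filtered.
\end{lemma}

\begin{proof}
By Lemma \ref{l:C} with $\mu=0$, the dimension of $\Hom_{\hat G}(V\otimes\Lambda,\nabla^\nu)$ is the same for $\Lambda=\LL$ and $\Lambda=\KK$. Put $Q=(V\otimes\LL)^*$. Semisimplicity over $\KK$ then gives
\begin{equation}\label{e:count}
\sum_\eta\dim\Hom_{\hat G}(V^\eta,Q)\cdot\dim\nabla^\eta=\dim Q .
\end{equation}

List the dominant weights of $Q$ as $\eta_1,\dots,\eta_t$, in such a way that $\eta_i<\eta_j$ implies $i<j$. Let $Q_i\subset Q$ be the largest submodule whose dominant weights lie among $\eta_1,\dots,\eta_i$. No weight of $Q_i$ is greater than $\eta_i$. So the weight space $(Q_i)_{\eta_i}$ consists of highest weight vectors, and its dimension is at most $\dim\Hom_{\hat G}(V^{\eta_i},Q)$.

Frobenius reciprocity gives a map $Q_i\to\nabla^{\eta_i}\otimes(Q_i)_{\eta_i}$ that is bijective in weight $\eta_i$. Its kernel is $Q_{i-1}$. Adding up dimensions and comparing with \eqref{e:count}, we see that all these maps are surjective. So $Q$ is filtered by dual Weyl modules. Hence $V\otimes\LL$ is Weyl-filtered, and so is $V$ by (R2).
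\end{proof}

\begin{thebibliography}{BGMRR19}

\bibitem[AGLR22]{AGLR22} J.~Ansch\"utz, I.~Gleason, J.~Louren\c co and T.~Richarz, \emph{On the $p$-adic theory of local models}, arXiv:2201.01234.

\bibitem[ALWY23]{ALWY23} J.~Ansch\"utz, J.~Louren\c co, Z.~Wu and J.~Yu, \emph{Gaitsgory's central functor and the Arkhipov--Bezrukavnikov equivalence in mixed characteristic}, arXiv:2311.04043.

\bibitem[Ban23]{Ban23} K.~Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.

\bibitem[BBD82]{BBD82} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).

\bibitem[Ber14]{Ber14} D.~Beraldo, \emph{On the extended Whittaker category}, arXiv:1411.7982.

\bibitem[BG01]{BG01} A.~Braverman and D.~Gaitsgory, \emph{Crystals via the affine Grassmannian}, Duke Math. J. 107 (2001).

\bibitem[BG08]{BG08} P.~Baumann and S.~Gaussent, \emph{On Mirkovi\'c--Vilonen cycles and crystal combinatorics}, Represent. Theory 12 (2008).

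\bibitem[BGMRR19]{BGMRR19} R.~Bezrukavnikov, D.~Gaitsgory, I.~Mirkovi\'c, S.~Riche and L.~Rider, \emph{An Iwahori--Whittaker model for the Satake category}, J. \'Ec. polytech. Math. 6 (2019).

\bibitem[BS17]{BS17} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem[CS80]{CS80} W.~Casselman and J.~Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980).

\bibitem[CvdHS26]{CvdHS26} R.~Cass, T.~van den Hove and J.~Scholbach, \emph{Exponential motives on the affine Grassmannian}, arXiv:2603.23435.

\bibitem[Don86]{Don86} S.~Donkin, \emph{On Schur algebras and related algebras I}, J. Algebra 104 (1986).

\bibitem[FGKV98]{FGKV98} E.~Frenkel, D.~Gaitsgory, D.~Kazhdan and K.~Vilonen, \emph{Geometric realization of Whittaker functions and the Langlands conjecture}, J. Amer. Math. Soc. 11 (1998).

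\bibitem[FGV01]{FGV01} E.~Frenkel, D.~Gaitsgory and K.~Vilonen, \emph{Whittaker patterns in the geometry of moduli spaces of bundles on curves}, Ann. of Math. 153 (2001).

\bibitem[Fri85]{Fri85} E.~Friedlander, \emph{A canonical filtration for certain rational modules}, Math. Z. 188 (1985).

\bibitem[FS21]{FS21} L.~Fargues and P.~Scholze, \emph{Geometrization of the local Langlands correspondence}, arXiv:2102.13459.

\bibitem[GL05]{GL05} S.~Gaussent and P.~Littelmann, \emph{LS galleries, the path model, and MV cycles}, Duke Math. J. 127 (2005).

\bibitem[ILZ24]{ILZ24} A.~Iyengar, M.~Lin and K.~Zou, \emph{Geometric Casselman--Shalika in mixed characteristic}, arXiv:2408.07953.

\bibitem[Jan03]{Jan03} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[JMW14]{JMW14} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).

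\bibitem[JMW16]{JMW16} D.~Juteau, C.~Mautner and G.~Williamson, \emph{Parity sheaves and tilting modules}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem[Lus93]{Lus93} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Mat90]{Mat90} O.~Mathieu, \emph{Filtrations of $G$-modules}, Ann. Sci. \'Ec. Norm. Sup\'er. 23 (1990).

\bibitem[MV07]{MV07} I.~Mirkovi\'c and K.~Vilonen, \emph{Geometric Langlands duality and representations of algebraic groups over commutative rings}, Ann. of Math. 166 (2007).

\bibitem[NP01]{NP01} B.~C.~Ng\^o and P.~Polo, \emph{R\'esolutions de Demazure affines et formule de Casselman--Shalika g\'eom\'etrique}, J. Algebraic Geom. 10 (2001).

\bibitem[PRV67]{PRV67} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. 85 (1967).

\bibitem[San26]{San26} C.~Sandvik, \emph{A Betti geometric Casselman--Shalika equivalence}, arXiv:2604.01423.

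\bibitem[Yu22]{Yu22} J.~Yu, \emph{The integral geometric Satake equivalence in mixed characteristic}, Represent. Theory 26 (2022).

\bibitem[Zhu17]{Zhu17} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
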